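\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\Large\bf The average connectivity of minimally $k$-connected graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}:
The average connectivity of a graph is the mean, over all pairs of vertices,
of the maximum number of internally disjoint paths joining the pair.
Casablanca, Mol and Oellermann conjectured that, for $k\geq 3$ and large $n$,
a minimally $k$-connected graph of order $n$ with the largest average connectivity
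is bipartite, with the vertices of degree $k$ forming one partite set.
They made the same conjecture for edge-connectivity.
We prove both conjectures, and we show that every minimally $k$-(edge-)connected graph
has average (edge-)connectivity less than $9k/8$.
Moreover, for $k\geq 3$ and $n\geq 2k+1$ we find the exact maximum,
for every pair $(k,n)$ in the edge version and for all but finitely many pairs
in the vertex version. For these pairs the bipartite structure is forced precisely
when $n$ exceeds a threshold near $5k/2$. This disproves a stronger conjecture of
Mol, Oellermann and Oswal.

\section{Introduction}

Graphs are finite and have no loops or multiple edges, except in Corollary \ref{multi}.
For distinct vertices $u$ and $v$ of a graph $G$, let $\kappa(u,v)$
(resp.\ $\lambda(u,v)$) be the maximum number of internally disjoint
(resp.\ edge-disjoint) $u$--$v$ paths. If $G$ has order $n$, then its
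{\em average connectivity} and {\em average edge-connectivity} are
$$
\overline{\kappa}(G)=\binom n2^{-1}\sum_{\{u,v\}}\kappa(u,v)
\qquad\text{and}\qquad
\overline{\lambda}(G)=\binom n2^{-1}\sum_{\{u,v\}}\lambda(u,v).
$$
Average connectivity was introduced by L. W. Beineke, O. R. Oellermann and
R. E. Pippert \cite{BOP}. Bounds in terms of other parameters can be found in \cite{DO,KO}.

A $k$-connected graph is {\em minimally $k$-connected} if it ceases to be $k$-connected
when any one edge is deleted. {\em Minimally $k$-edge-connected} graphs are defined
in the same way. A minimally $k$-(edge-)connected graph is {\em optimal} if no other
such graph of the same order has larger average (edge-)connectivity.
It is {\em degree-partitioned} if every edge joins a vertex of degree $k$ to a vertex
of degree greater than $k$. R. M. Casablanca, L. Mol and O. R. Oellermann \cite{CMO}
asked how far the average (edge-)connectivity of these graphs can exceed $k$,
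and they settled the case $k=2$.

\begin{thm}[\cite{CMO}]
Every optimal minimally $2$-(edge-)connected graph of order at least $5$ is
degree-partitioned, and its average (edge-)connectivity is less than $9/4$.
\end{thm}

They left the upper bound for $k\geq 3$ as an open problem and proposed two conjectures,
which we state together.

\begin{conj}[{\cite[Conjectures 4.1 and 4.2]{CMO}}]\label{conj1}
For $k\geq 3$ and $n$ sufficiently large in terms of $k$, every optimal minimally
$k$-(edge-)connected graph of order $n$ is degree-partitioned.
\end{conj}

A degree-partitioned graph has at least $2k+1$ vertices.
L. Mol, O. R. Oellermann and V. Oswal \cite{MOO} suggested that no further
restriction on the order is needed.

\begin{conj}[\cite{MOO}]\label{conj2}
The conclusion of Conjecture $\ref{conj1}$ holds for all $k\geq3$ and $n\geq 2k+1$.
\end{conj}

They proved the bound in Theorem \ref{main1} below for degree-partitioned graphs.
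They also constructed, for each $k\geq3$, minimally $k$-(edge-)connected graphs
whose average (edge-)connectivity tends to $9k/8$.
Our first result is that the bound holds with no assumption on the structure or the order.

\begin{thm}\label{main1}
Let $k\geq 3$. The average (edge-)connectivity of a minimally $k$-(edge-)connected
graph of order $n$ is at most
$$
k+\frac{k(n-2)^2}{8n(n-1)}<\frac{9k}{8}.
$$
\end{thm}

The exact results need some notation. For integers $s\geq1$ and $T\geq 0$,
write $T=qs+r$ with $0\leq r<s$ and put
\begin{equation}\label{defP}
P(s,T)=q\binom s2+\binom r2=\frac{(s-1)T-r(s-r)}{2}.
\end{equation}
Let $b(s)=P(s,k(n-2s))$ and $\varphi(s)=\binom s2(n-k-s)$. For $n\geq 2k+1$, define
\begin{align*}
M&=\max\{b(s): k\leq s\leq n/2\},\\
J_\kappa&=\max\{\varphi(s): 1\leq s\leq k-2,\ (k-s)(n-s)\text{ even}\},\\
J_\lambda&=\max\{\varphi(s): 1\leq s\leq k-1,\ (k-s)(n-s)\text{ even}\}.
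\end{align*}

\begin{thm}\label{main2}
There is an absolute constant $k_0$ with the following property.
Let $k\geq3$ and $n\geq 2k+1$, and suppose that $n\leq 4k$, or $n\geq 600k$, or $k\geq k_0$.
Then the optimal minimally $k$-connected graphs of order $n$ have average connectivity
$k+\max\{M,J_\kappa\}/\binom n2$.
They are all degree-partitioned if and only if $2n\geq 5k-3$.
\end{thm}

\begin{thm}\label{main3}
Let $k\geq3$ and $n\geq 2k+1$. Then the optimal minimally $k$-edge-connected graphs
of order $n$ have average edge-connectivity $k+\max\{M,J_\lambda\}/\binom n2$.
They are all degree-partitioned if and only if either $2n\geq 5k-1$,
or $2n\geq 5k-3$ and $n-k$ is even.
\end{thm}

Thus both versions of Conjecture \ref{conj1} are true.
Multiple edges are allowed in \cite{CMO}. They cannot occur in a minimally $k$-connected
graph, and Corollary \ref{multi} covers them in the edge version.
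Both versions of Conjecture \ref{conj2} fail for every $k\geq6$.
For instance, when $k=6$ and $n=13$, the join of a $9$-cycle with four isolated vertices
is optimal. Theorem \ref{main2} omits the finitely many pairs with $k<k_0$ and
$4k<n<600k$. For those we prove only that the stated value is an upper bound.

The main difficulty is that edges between vertices of large degree can increase the degree sum.
We show that each such edge costs more than it gains. The losses caused by different edges
can be added because their vertex cuts cut off disjoint sets (Lemma \ref{far}).

Section 2 collects notation and numerical facts.
Sections 3, 4 and 5 contain the proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}.

\section{Some preliminaries}

From now on $k\geq3$. We write $N(u)$ and $d(u)$ for the neighborhood and the degree
of a vertex $u$, and $[a,b]$ for the set of integers from $a$ to $b$.
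Menger's theorem is used without comment.
The {\em excess} of a vertex $u$ is $x(u)=d(u)-k$. We work with the sums
$$
X_\kappa(G)=\sum_{\{u,v\}}(\kappa(u,v)-k)
\qquad\text{and}\qquad
X_\lambda(G)=\sum_{\{u,v\}}(\lambda(u,v)-k),
$$
in which the term of $\{u,v\}$ is at most $\min\{x(u),x(v)\}$.
We need the following theorem of W. Mader.

\begin{thm}[\cite{Mader}]\label{forest}
In a minimally $k$-connected graph, the vertices of degree greater than $k$ induce a forest.
\end{thm}

For a vector $x=(x_1,\ldots,x_s)$ of nonnegative integers, let
$p(x)=\sum_{i<j}\min\{x_i,x_j\}$. Part (i) of the next lemma is known \cite{BOP,CMO}.

\begin{lem}\label{pot}
{\rm (i)} If $x_1+\cdots+x_s=T$, then $p(x)\leq P(s,T)$, with equality if and only if
the entries of $x$ differ by at most one.

{\rm (ii)} The function $P$ is nondecreasing in both arguments, and
$P(s,T+T')\geq P(s,T)+P(s,T')$. If $s\geq2$, then $P(s,T+2)>P(s,T)$.
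\end{lem}

\begin{proof}
For $j\geq1$, let $a_j$ be the number of entries that are at least $j$.
Then $p(x)=\sum_j\binom{a_j}2$, $a_j\leq s$ and $\sum_j a_j=T$.
So (i) follows from strict convexity. Appending a zero to an extremal vector gives
monotonicity in $s$, and adding two extremal vectors gives superadditivity.
Finally, $P(s,T+1)-P(s,T)$ is the remainder of $T$ modulo $s$.
\end{proof}

Put $t=n-2k$, $s_0=(n+2)/4$, $g_0=k(n-2)^2/16$ and
$$
g(s)=\frac k2(s-1)(n-2s)=g_0-k(s-s_0)^2.
$$
We will use the identities
\begin{align}
k(n-2s)-s(n-k-s)&=(k-s)(n-s),\label{id1}\\
g(s)-g(k)&=\tfrac k2(s-k)(n-2s-2k+2),\label{id2}\\
\varphi(s+1)-\varphi(s)&=\tfrac s2\bigl(2(n-k)-3s-1\bigr).\label{id3}
\end{align}
By (\ref{defP}) we have $b(s)\leq g(s)$, and by (\ref{id1}) we have
$\varphi(s)\leq g(s)$ for $1\leq s\leq k$.
In the rest of this section $n\geq2k+1$. Then
\begin{equation}\label{basic}
0<\binom k2t=\varphi(k)=b(k)=g(k)\leq M\leq g_0
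\qquad\text{and}\qquad J_\kappa\leq J_\lambda\leq g_0.
\end{equation}

\begin{lem}\label{where}
{\rm (i)} If $n>4k$, then $M\geq g_0-k(s_0-1)$.

{\rm (ii)} Let $s^*\geq k$ be the least integer with $b(s^*)=M$. If $s^*>k$, then
$$
n\geq 2s^*+2k-1>4k\qquad\text{and}\qquad |4s^*-n-2|<2\sqrt n.
$$
In particular, $M=\varphi(k)$ when $n\leq 4k$.
\end{lem}

\begin{proof}
(i) Let $m=\lfloor s_0\rfloor$ and $j=n-4m$. Then $k\leq m\leq n/2$ and $-2\leq j\leq1$.
The remainder $r$ of $k(n-2m)$ modulo $m$ is congruent to $kj$, so
$r(m-r)\leq k|j|(m-1)$. Since $m\geq3$,
$$
g_0-b(m)\leq k\Bigl(\frac{j+2}4\Bigr)^2+\frac{k|j|(m-1)}2\leq k(m-1)\leq k(s_0-1).
$$

(ii) We have $g(s^*)\geq b(s^*)>g(k)$, so the first assertion follows from (\ref{id2}).
Now (i) gives $(s^*-s_0)^2\leq s_0-1<n/4$, which is the second.
\end{proof}

\begin{lem}\label{odd}
Suppose that $2\leq s\leq k-1$ and $(k-s)(n-s)$ is odd.
Then the number $P(s,s(n-k-s)-1)$ is at most $J_\kappa$ or less than $M$.
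\end{lem}

\begin{proof}
This number equals $\varphi(s)-(s-1)$. By (\ref{id3}), it is less than $\varphi(s+1)$
if $2(n-k)>3s$, and at most $\varphi(s-1)$ otherwise.
As $k-s$ is odd, $\varphi(s-1)\leq J_\kappa$, and either $\varphi(s+1)\leq J_\kappa$
or $s+1=k$.
\end{proof}

\begin{lem}\label{threshold}
We have $J_\kappa<M$ if and only if $2n\geq5k-3$.
If $n-k$ is even, then $J_\lambda=J_\kappa$.
If $n-k$ is odd, then $J_\lambda<M$ if and only if $2n\geq 5k-1$.
\end{lem}

\begin{proof}
The difference $\varphi(k)-\varphi(k-2)=(2k-3)t-(k-2)(k-3)$ is positive if $2t\geq k-3$
and negative if $2t\leq k-4$. In the first case, (\ref{id3}) shows that $\varphi$ is
nondecreasing on $[1,k-2]$, so $J_\kappa=\varphi(k-2)<M$.
In the second case $n\leq4k$, so $M=\varphi(k)<J_\kappa$.

The value $s=k-1$ occurs in the definition of $J_\lambda$ exactly when $n-k$ is odd.
By (\ref{id3}), $\varphi(k-1)<\varphi(k)$ if and only if $2t\geq k-1$.
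When this fails we again have $M=\varphi(k)$.
\end{proof}

The extremal graphs that we construct are of two kinds.

\begin{lem}\label{join}
There is a minimally $k$-connected graph of order $n$ with $X_\kappa=J_\kappa$
that is not degree-partitioned. There is also a minimally $k$-edge-connected graph
of order $n$ with $X_\lambda=J_\lambda$ that is not degree-partitioned.
\end{lem}

\begin{proof}
Let $1\leq s\leq k-1$ with $(k-s)(n-s)$ even, and let $R$ be a $(k-s)$-regular graph
of order $n-s$. If $s\leq k-2$, take $R$ to be a Harary graph, so that it is
$(k-s)$-connected \cite{Harary}. Let $G$ be the join of $R$ with an independent set $I$
of size $s$. If $s\leq k-2$, then $G$ is $k$-connected.
If $s=k-1$, then any two vertices of $I$ have more than $k$ common neighbors and each
vertex of $R$ has $k$ edge-disjoint paths to $I$, so $G$ is $k$-edge-connected.

Every edge has an end of degree $k$, which gives minimality, and the edges of $R$ have two.
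For distinct $u,w\in I$ we have $\kappa(u,w)=\lambda(u,w)=n-s$, and every other pair
contains a vertex of degree $k$. Hence the relevant sum is $\varphi(s)$.
\end{proof}

Let $k\leq s\leq n/2$ and $\ell=n-s$. A {\em system} consists of $s$ {\em points}
and a list of $\ell$ {\em blocks}, each a set of $k$ points. Blocks may be repeated.
We identify a system with its point--block incidence graph, which has order $n$.
It is {\em balanced} if the degrees of the points differ by at most one.

\begin{lem}\label{system}
Let $G$ be a balanced system on $s$ points. If $\kappa(u,w)=\min\{d(u),d(w)\}$ for all
distinct points $u,w$, then $G$ is minimally $k$-connected and $X_\kappa(G)=b(s)$.
The corresponding statement holds for edge-connectivity.
\end{lem}

\begin{proof}
Since $\ell\geq s$, each point has degree at least $k$. After fewer than $k$ vertices
(resp.\ edges) are deleted, the remaining points lie in one component, and each remaining
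block is adjacent to one of them. Minimality holds because blocks have degree $k$.
The excesses of the points sum to $k(n-2s)$, so Lemma \ref{pot}(i) gives the value $b(s)$.
\end{proof}

For $s>k$ and $\ell'\geq0$, let $\mathcal I(\ell')$ be the list of $\ell'$ blocks on
$\mathbb Z_s$ that contains $\lfloor(a+1)\ell'/s\rfloor-\lfloor a\ell'/s\rfloor$ copies of
$a+[0,k-1]$ for each $a\in\mathbb Z_s$. Any $j$ consecutive multiplicities sum to
$\lfloor j\ell'/s\rfloor$ or $\lceil j\ell'/s\rceil$.
So every point lies in $\lfloor k\ell'/s\rfloor$ or $\lceil k\ell'/s\rceil$ of these blocks,
and every pair $\{a,a+1\}$ lies in at least $\lfloor(k-1)\ell'/s\rfloor$ of them.

\section{Proof of Theorem \ref{main1}}

In this section we prove upper bounds that are precise enough for all three theorems.

Let $G$ be a minimally $k$-connected graph of order $n\geq k+1$.
For each edge $e=uv$, fix a set $S_e$ of at most $k-1$ vertices such that $G-e-S_e$
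is disconnected. Then $e$ is a bridge of the connected graph $G-S_e$.
Let $D(u,v)$ be the vertex set of the component of $G-e-S_e$ that contains $v$.
Thus $D(v,u)$, $S_e$ and $D(u,v)$ partition $V(G)$, and
\begin{equation}\label{cut}
\kappa(y,z)=k\quad\text{for all }y\in D(v,u)\text{ and }z\in D(u,v).
\end{equation}

The next lemma is the crossing step in Mader's proof of Theorem \ref{forest}.
The same argument is applied to minimal $k$-factor-critical claw-free graphs by
J. Guo, Q. Li, F. Lu and H. Zhang \cite[Section 4]{GLLZ}. We include the proof.

\begin{lem}\label{far}
If $d(u)>k$ and $v,v'$ are distinct neighbors of $u$, then $D(u,v)\cap D(u,v')=\emptyset$.
\end{lem}

\begin{proof}
Write $C=D(v,u)$, $S=S_{uv}$ and $D=D(u,v)$, and define $C',S',D'$ likewise for $uv'$. Let
$$
Q=(S\cap C')\cup(S\cap S')\cup(C\cap S'),\qquad
R=(S\cap D')\cup(S\cap S')\cup(D\cap S').
$$
Then $|Q|+|R|=|S|+|S'|\leq2k-2$. Suppose that $D\cap D'\neq\emptyset$.
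The only neighbor of $u$ in $D$ is $v$, so $v'\notin D$. Similarly $v\notin D'$.
Hence $R$ separates $D\cap D'$ from $u$. It follows that $|R|\geq k$ and $|Q|\leq k-2$.

Now $N(u)\subseteq(C\cap C')\cup Q\cup\{v,v'\}$ and $d(u)>k$, so
$(C\cap C')\setminus\{u\}$ is nonempty. It is separated from $D\cap D'$ by
$Q\cup\{u\}$, a set of at most $k-1$ vertices. This is a contradiction.
\end{proof}

Let $H$ be the set of vertices of degree greater than $k$, and let $L=V(G)\setminus H$.
Only pairs inside $H$ contribute to $X_\kappa(G)$. We assume that $h=|H|\geq2$,
since otherwise $X_\kappa(G)=0$ and all our bounds on it hold trivially.
Let $F$ be the edge set of the forest $G[H]$, and put
$$
f=|F|,\qquad s=h-f\geq1,\qquad c=n-k-h,\qquad T=\sum_{u\in H}x(u)\geq h.
$$
For $e\in F$, let $j_e=|S_e\cap H|$. Counting the edges between $H$ and $L$ gives
\begin{equation}\label{T1}
T=k(n-2h)+2f-2|E(G[L])|.
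\end{equation}

\begin{lem}\label{T2}
We have $T\leq sc+f-\sum_{e\in F}j_e$. Consequently $c\geq1$ and $T\leq hc-f(c-1)$.
\end{lem}

\begin{proof}
Fix $z\in L$. Each edge $e\in F$ with $z\notin S_e$ can be written in exactly one way
as $e=uv$ with $z\in D(u,v)$. By Lemma \ref{far}, different edges give different
vertices $u$. None of them is adjacent to $z$, for otherwise $z\in D(u,z)\cap D(u,v)$.
So $z$ has at most $s+|\{e\in F:z\in S_e\}|$ neighbors in $H$. Summing over $z$, we get
$$
T+kh-2f\leq s(n-h)+\sum_{e\in F}(k-1-j_e).
$$
As $h=s+f$, this is the first inequality. Since $T\geq s+f$, it gives $c\geq1$.
Finally, $sc+f=hc-f(c-1)$.
\end{proof}

The degree bound alone gives $2X_\kappa(G)\leq(h-1)T$. The next lemma lowers the factor
$h-1$ by one for each edge of $F$, at a cost that depends only on $k$.
It uses the fact that a vertex of $S_{uv}$ must share its edges between paths to $u$
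and paths to $v$. For a single edge and $k=2$, this was exploited in \cite{CMO}.
Let $\gamma(0)=0$, and let $\gamma(j)=j(2k-1-j)-2$ for $1\leq j\leq k-1$. Then
\begin{equation}\label{gamma}
\gamma(j)\leq k(k-1)-2\qquad\text{and}\qquad\gamma(j)\leq(k-1)j+k^2/4.
\end{equation}

\begin{lem}\label{key}
For every $F'\subseteq F$,
$$
2X_\kappa(G)\leq(h-1-|F'|)\,T+\sum_{e\in F'}\gamma(j_e).
$$
\end{lem}

\begin{proof}
Fix $w\in H$. For $u\in H\setminus\{w\}$ and $e=uv\in F'$, define
$$
\beta(u,e)=
\begin{cases}
x(w)&\text{if }w\in D(u,v),\\
|N(w)\cap D(u,v)|-(k-1)&\text{if }w\in S_e,\\
0&\text{if }w\in D(v,u).
\end{cases}
$$

\step{Claim.} For each $u\in H\setminus\{w\}$ we have
$\kappa(u,w)-k\leq x(w)-\sum_e\beta(u,e)$, where $e$ runs over the edges of $F'$ at $u$.

\medskip
Suppose first that $w\in D(u,v_0)$ for some $e_0=uv_0\in F'$.
This edge is unique by Lemma \ref{far}, and $\kappa(u,w)=k$ by (\ref{cut}).
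We have $N(w)\subseteq D(u,v_0)\cup S_{e_0}\cup\{u\}$.
So Lemma \ref{far} gives $N(w)\cap D(u,v)\subseteq S_{e_0}$ for every other edge
$e=uv\in F'$. Thus $\beta(u,e)\leq0$ for $e\neq e_0$, and the claim holds.

Now suppose that there is no such edge. Take $\kappa(u,w)$ internally disjoint
$u$--$w$ paths, and let $e=uv\in F'$ with $w\in S_e$.
A path that reaches $w$ from $D(u,v)$ contains $e$ or a vertex of $S_e\setminus\{w\}$,
so there are at most $k-1$ such paths. Hence at least $\beta(u,e)$ edges between
$w$ and $D(u,v)$ lie on none of the paths. By Lemma \ref{far}, these sets of unused edges
are disjoint for different $e$. So $\kappa(u,w)\leq d(w)-\sum_e\beta(u,e)$,
and the claim is proved.

Sum the claim over $u\in H\setminus\{w\}$. If $w\notin S_e$, then the terms
$\beta(u,e)$ belonging to $e$ add up to $x(w)$. If $w\in S_e$, they add up to
$$
d(w)-|N(w)\cap S_e|-2(k-1)=x(w)-(k-2)-|N(w)\cap S_e|.
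$$
Therefore
$$
\sum_{u\in H\setminus\{w\}}(\kappa(u,w)-k)\leq(h-1-|F'|)\,x(w)
+\sum_{e\in F':\,w\in S_e}\bigl(k-2+|N(w)\cap S_e|\bigr).
$$
Finally, sum over $w\in H$. Since $S_e\cap H$ induces a forest, an edge $e$ with
$j_e=j\geq1$ contributes at most $j(k-2)+j(k-1-j)+2(j-1)=\gamma(j)$ through the last sum.
\end{proof}

\begin{prop}\label{upperv}
Let $G$ be a minimally $k$-connected graph of order $n\geq2k+1$.
Then $X_\kappa(G)\leq J_\kappa$, or $X_\kappa(G)<M$, or $G$ is degree-partitioned
and $X_\kappa(G)=M$.
\end{prop}

\begin{proof}
Write $X=X_\kappa(G)$. By (\ref{cut}), adjacent pairs contribute nothing to $X$.
So Lemma \ref{pot} gives
\begin{equation}\label{triv}
X\leq P(h,T)-f\leq (h-1)T/2.
\end{equation}

\step{Case 1.} $h\leq k-2$.

By Lemma \ref{T2}, $T\leq hc$. If $(k-h)(n-h)$ is even, then
$X\leq\varphi(h)\leq J_\kappa$. Otherwise (\ref{id1}) and (\ref{T1}) show that
$T$ and $hc$ have different parity. Then $T\leq hc-1$, and Lemma \ref{odd} applies.

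\step{Case 2.} $h=k-1$.

Here $G[L]=G-H$ is connected, so it has at least $n-k$ edges.
By (\ref{T1}), $T\leq(k-2)t+2f$. If $f\leq1$, then $T\leq kt$ and
$X\leq(k-2)kt/2<\varphi(k)\leq M$.
If $f\geq2$, then Lemma \ref{T2} with $c=t+1$ gives $T\leq(k-1)t+k-3$. Hence
$$
2X\leq(k-2)\bigl((k-1)t+k-3\bigr)=\varphi(k)+\varphi(k-2)-t<M+J_\kappa,
$$
so $X<M$ or $X<J_\kappa$.

\step{Case 3.} $h\geq k$ and $f=0$.

By (\ref{T1}), $0<T=k(n-2h)-2|E(G[L])|$. Thus $h<n/2$ and $X\leq b(h)\leq M$.
If $X=M$, then $L$ is independent by Lemma \ref{pot}(ii), so $G$ is degree-partitioned.

\step{Case 4.} $h\geq k$, $f\geq1$ and $s\leq k$.

If $h=k$, then $T\leq kt$ by Lemma \ref{T2}, and $X<\varphi(k)\leq M$ by (\ref{triv}).
So let $i=h-k\geq1$. As $f=h-s\geq i$, we can choose $F'\subseteq F$ with $|F'|=i$.
Since $c=t-i\geq1$ and $s\leq k$, Lemma \ref{T2} yields
$$
T+\sum_{e\in F'}j_e\leq s(c-1)+h\leq kt-(k-1)i.
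$$
By Lemma \ref{key} and (\ref{gamma}),
$$
2X\leq(k-1)\Bigl(T+\sum_{e\in F'}j_e\Bigr)+\frac{ik^2}4
\leq2\varphi(k)-i\Bigl((k-1)^2-\frac{k^2}4\Bigr)<2M.
$$

\step{Case 5.} $f\geq1$ and $s>k$.

By (\ref{T1}),
\begin{equation}\label{T3}
0<T\leq k(n-2s)-2(k-1)f.
\end{equation}
In particular $s<n/2$. Lemma \ref{key} with $F'=F$, together with (\ref{gamma}), gives
$$
X\leq g(s)-f\theta,\qquad\text{where }\theta=(k-1)\Bigl(s-1-\frac k2\Bigr)+1>0.
$$
We show that $X<M$ in each of three subcases.

\step{Case 5.1.} $s\leq2k-1$.

The expression $8\theta-s^2$ is concave in $s$. Its values at $s=k$ and $s=2k-1$ are
$3k^2-12k+16$ and $8k^2-24k+23$, and both are positive.
Hence $X<g(s)-s^2/8\leq b(s)\leq M$ by (\ref{defP}).

\step{Case 5.2.} $s\geq2k$ and $f\geq2$.

Here $n>4k$. Using Lemma \ref{where}(i) and $(s-s_0)^2\geq s_0-s-\frac14$, we obtain
$$
M-X\geq2\theta-k\Bigl(s-\frac34\Bigr)=(k-2)s-k^2-\frac k4+4\geq k^2-\frac{17k}4+4>0.
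$$

\step{Case 5.3.} $s\geq2k$ and $f=1$.

Let $F=\{uv\}$, and choose $z\in H\setminus S_{uv}$ with $x(z)$ minimum.
By symmetry, assume that $z\in D(u,v)$. We bound the contribution to $X$ of the pairs
$\{z,z'\}$ in $H$. Those with $z'\in D(v,u)$ contribute nothing, and those with
$z'\in S_{uv}$ contribute at most $(k-1)x(z)$ in total.
If $z'\in D(u,v)$, then $\{z,z'\}$ contributes at most $x(z)\leq\min\{x(u),x(z')\}$.
We charge this to the pair $\{u,z'\}$, whose own contribution is zero by (\ref{cut}).
As $|H\setminus\{z\}|=s$, it follows that
$$
X\leq P(s,T-x(z))+(k-1)x(z).
$$
Put $y=x(z)+2(k-1)$. By (\ref{T3}) and Lemma \ref{pot}(ii),
$b(s)\geq P(s,T-x(z))+P(s,y)$. Also
$$
P(s,y)\geq P(2k-1,y)\geq(k-1)y-\binom k2>(k-1)x(z).
$$
Hence $X<b(s)\leq M$.
\end{proof}

We turn to edge-connectivity. Let $G$ now be minimally $k$-edge-connected of order $n$,
and let $T=\sum_u x(u)=2|E(G)|-kn$. A {\em $k$-cut} is an edge cut with exactly $k$ edges.
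Every edge lies in a $k$-cut. As in \cite{KM}, call two vertices {\em equivalent} if no
$k$-cut separates them. The equivalence classes are independent sets, and only pairs
inside a class contribute to $X_\lambda(G)$.

Let $A_1,\ldots,A_\nu$ be the classes with at least two vertices. All their vertices have
degree greater than $k$. We assume that $\nu\geq1$, since otherwise $X_\lambda(G)=0$. Put
$$
a_i=|A_i|,\qquad T_i=\sum_{u\in A_i}x(u),\qquad a=\max_i a_i,\qquad
\sigma=1+\sum_{i=1}^\nu(a_i-1)\geq a.
$$

\begin{lem}\label{classes}
We have $T\leq k(n-2\sigma)$ and
$X_\lambda(G)\leq\sum_iP(a_i,T_i)\leq P(a,T)\leq g(a)$.
\end{lem}

\begin{proof}
As long as some edge lies in none of the cuts chosen so far, choose a $k$-cut containing it.
Each new cut properly refines the partition of $V(G)$ generated by the earlier ones.
The parts are always unions of classes, and there are $n-\sigma+1$ classes.
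So at most $n-\sigma$ cuts are chosen, and $|E(G)|\leq k(n-\sigma)$.
This is the first inequality. The others follow from Lemma \ref{pot} and (\ref{defP}).
\end{proof}

\begin{prop}\label{uppere}
Let $G$ be a minimally $k$-edge-connected graph of order $n\geq2k+1$.
Then $X_\lambda(G)\leq J_\lambda$, or $X_\lambda(G)<M$, or $G$ is degree-partitioned
and $X_\lambda(G)=M$.
\end{prop}

\begin{proof}
Write $X=X_\lambda(G)$.

\step{Case 1.} $a\geq k$.

Since $T>0$, we have $a<n/2$. If $\nu\geq2$, then $T\leq k(n-2a)-2k$, so $X<b(a)\leq M$.
Let $\nu=1$. For $z\notin A_1$, let $d'(z)$ be the number of edges from $z$ to $A_1$.
Some $k$-cut separates $z$ from $A_1$, so $d'(z)\leq k$. Moreover,
$$
T_1=k(n-2a)-\sum_{z\notin A_1}(k-d'(z)).
$$
Suppose that $G-A_1$ has an edge $zz'$. If $d'(z)=k$, then the cut just mentioned consists
of the edges from $z$ to $A_1$. So $z'$ is on the same side as $z$, and $d'(z')=0$.
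The same holds with $z$ and $z'$ exchanged. In every case the displayed sum is at least $2$,
and $X<b(a)\leq M$. If $G-A_1$ has no edge, then $G$ is degree-partitioned and
$X\leq b(a)\leq M$.

\step{Case 2.} $a<k$ and $\nu=1$.

Clearly $T_1\leq a(n-k-a)$. If $(k-a)(n-a)$ is even, then $X\leq\varphi(a)\leq J_\lambda$.
If it is odd, then by Lemma \ref{odd} it suffices to rule out $T_1=a(n-k-a)$.
Equality would mean that every vertex outside $A_1$ is adjacent to all of $A_1$.
Each $z\notin A_1$ would then have $d(z)$ edge-disjoint paths of length at most two to $A_1$,
so $d(z)=k$. Thus $G-A_1$ would be a regular graph of odd degree and odd order,
which is impossible.

\step{Case 3.} $a<k$ and $\nu\geq2$.

If $\sigma\geq k$, then $T\leq kt$, and $2X\leq(a-1)kt<2\varphi(k)\leq 2M$.
Let $\sigma<k$ and fix $i$. Take a $k$-cut that separates $A_i$ from another of the
classes $A_j$, and let $Z$ be its side containing $A_j$. Then
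$$
k|Z|<\sum_{z\in Z}d(z)\leq|Z|(|Z|-1)+k,
$$
so $|Z|\geq k+1$. At most $k$ edges join $A_i$ to $Z$. Hence
$$
T_i\leq a_i(n-|Z|)+k-ka_i\leq a_i(t-1)+k\leq kt.
$$
It follows that $2X\leq\sum_i(a_i-1)T_i\leq(\sigma-1)kt<2\varphi(k)\leq2M$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
We must show that $X_\kappa(G)\leq g_0$ (resp.\ $X_\lambda(G)\leq g_0$).
The edge version follows from Lemma \ref{classes}.
For $n\geq2k+1$, the vertex version follows from Proposition \ref{upperv} and (\ref{basic}).
For $n\leq2k$, Lemma \ref{T2} gives $h\leq n-k-1<k$ and $T\leq hc$.
Then $X_\kappa(G)\leq\varphi(h)\leq g(h)\leq g_0$.
\hfill$\square$

\section{Proof of Theorem \ref{main2}}

In this section we construct systems with $X_\kappa=M$.
Call a balanced system {\em ideal} if $\kappa(u,w)=\min\{d(u),d(w)\}$ for all distinct
points $u$ and $w$.

We use the following notation to check this property.
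Let $Z$ be a vertex set separating two points $u$ and $w$.
Write $Z=S\cup Y$, where $S$ consists of points and $Y$ of blocks.
The points outside $S$ can be partitioned into sets $A\ni u$ and $A'\ni w$ such that
\begin{equation}\label{sep}
\text{every block that meets both $A$ and $A'$ belongs to $Y$.}
\end{equation}
We have to deduce that $|Z|\geq\min\{d(u),d(w)\}$.
The roles of $(A,u)$ and $(A',w)$ are symmetric.

Our first construction combines translates of a few blocks, as the examples in
\cite{MOO} do. It allows the number of blocks to vary freely.

\begin{lem}\label{sparse}
If $s\geq132k$ and $2s\leq\ell\leq4s$, then there is an ideal system with $s$ points
and $\ell$ blocks.
\end{lem}

\begin{proof}
Consider the four $k$-sets
\begin{align*}
Q_1&=[0,k-1],&Q_2&=\{0\}\cup[k,2k-2],\\
Q_3&=\{0\}\cup\{2k,2k+2,\ldots,4k-4\},&Q_4&=\{0\}\cup[4k,5k-2].
\end{align*}
No two of them share a nonzero element. Write $\ell=qs+\ell'$ with $q\in\{2,3\}$ and
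$0\leq\ell'\leq s$. On $\mathbb Z_s$, take all translates of $Q_2,\ldots,Q_{q+1}$,
together with $\mathcal I(\ell')$, which consists of distinct translates of $Q_1$.
The system is balanced, and its maximum degree $\Delta$ is at most $4k$.
Let $S,Y,A,A'$ satisfy (\ref{sep}). Choose twelve disjoint arcs of $10k$ consecutive points,
with at least $k$ points between neighboring arcs.

\step{Case 1.} Each arc meets both $A$ and $A'$.

In each arc, choose a point of $A$ and a point of $A'$ such that all points of the arc
between them lie in $S$. Suppose that there are $i$ points between them.
If $i<k-2$, then for $k-2-i$ values of $y$ the interval $y+[k,2k-2]$ contains both chosen
points, and the blocks $y+Q_2$ belong to $Y$. So each arc accounts for at least $k-2$
elements of $Z$. By the spacing of the arcs, no element is counted twice.
Hence $|Z|\geq12(k-2)\geq4k\geq\Delta$.

\step{Case 2.} Some arc misses $A$ or $A'$, say $A$.

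Relabel the points cyclically as $0,1,\ldots,s-1$ so that $A\subseteq[5k,s-1-5k]$.
Then no block meeting $A$ wraps around. We will choose distinct blocks meeting $A$,
and in each of them a representative point outside $A$, with all representatives distinct.
By (\ref{sep}), $Z$ contains each chosen block or its representative.
So $|Z|$ is at least the number of chosen blocks.

Let $a=\min A$ and $a'=\max A$. First choose all blocks that contain $a$ but do not start
at $a$, and represent each by its first point. These points are smaller than $a$.
They are distinct because the sets $Q_i\setminus\{0\}$ are disjoint.

If $a=a'$, then $a=u$. Choose also the blocks starting at $a$, represented by their
last points. This gives $|Z|\geq d(u)$.

If $a<a'$, choose also the translates of $Q_2,\ldots,Q_{q+1}$ starting at $a'$,
represented by their last points. These points are distinct and at least $a'+4$.
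In addition, choose the translates of $Q_2$ and $Q_3$ whose second point is $a'$,
represented by $a'+1$ and $a'+2$, respectively.
Each of these $q+2$ blocks has at most one point smaller than $a'$,
whereas each block chosen earlier has at least two. So they are new.
At most $q+1$ blocks start at $a$, and therefore $|Z|\geq d(a)+1\geq\Delta$.
\end{proof}

\begin{lem}\label{dense}
There is a constant $k_0$ such that the following holds for all $k\geq k_0$.
If $k<s\leq200k$ and $|4s-n-2|<2\sqrt n$, then there is an ideal system with $s$ points
and $\ell=n-s$ blocks.
\end{lem}

\begin{proof}
All asymptotic estimates are for $k\to\infty$ and are uniform in $s$ and $n$.
Put $\rho=k/s$. Then $1/200\leq\rho<1$ and $\ell=3s+o(s)$.

Choose the $\ell$ blocks independently and uniformly at random.
By Hoeffding's inequality \cite{Hoeffding}, a binomial variable with $\ell$ trials differs
from its mean by more than $s^{2/3}$ with probability at most $2\exp(-2s^{4/3}/\ell)$.
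By the union bound, there is an outcome in which
\begin{equation}\label{quasi}
d(y)=3\rho s+o(s)\qquad\text{and}\qquad|N(y)\cap N(z)|=3\rho^2s+o(s)
\end{equation}
for all distinct points $y,z$.

While the system is not balanced, take a point $y$ of maximum degree and a point $z$ of
minimum degree, and replace $y$ by $z$ in a block that contains $y$ but not $z$.
The maximum degree of a point never rises and the minimum never falls,
so no point both gains and loses blocks. The process ends with every degree within one
of the average. Thus each point is involved in $o(s)$ replacements,
and we obtain a balanced system satisfying (\ref{quasi}).

Let $W$ be a set of at least $s/400$ points. By (\ref{quasi}), the averages of
$|Q\cap W|$ and $|Q\cap W|^2$ over all blocks $Q$ are $(\rho+o(1))|W|$ and
$(\rho^2+o(1))|W|^2$. The Cauchy--Schwarz inequality now shows that
\begin{equation}\label{hit}
\text{all but $o(s)$ blocks meet $W$.}
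\end{equation}

Let $S,Y,A,A'$ satisfy (\ref{sep}), with $|A|\leq|A'|$.
If $|A'|\leq s/10$, then $|S|\geq4s/5$. Since $N(u)\cap N(w)\subseteq Y$ and
$3\rho(1-\rho)\leq3/4$, we get
$$
|Z|-d(u)\geq\frac{4s}5-3\rho(1-\rho)s-o(s)>0.
$$
If $|A'|>s-k$, then every block meets $A'$, so $N(u)\subseteq Y$ and $|Z|\geq d(u)$.

It remains to consider $s/10<|A'|\leq s-k$. Then $\rho<9/10$.
By (\ref{hit}) applied to $A'$, we have $|Y|\geq d(u)-o(s)$. So $|Z|\geq d(u)$ if
$|S|\geq s/400$. If $|S|<s/400$, then $|A|\geq k-|S|\geq s/400$.
Applying (\ref{hit}) to both $A$ and $A'$, we get $|Y|\geq3s-o(s)>d(u)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}.}
Let $s=s^*$ be as in Lemma \ref{where}. If $s=k$, then $K_{k,n-k}$ is an ideal system
on $s$ points. Otherwise $n>4k$ and $|4s-n-2|<2\sqrt n$.
If $n\geq600k$, then $0.23n<s<n/3$, and Lemma \ref{sparse} gives an ideal system on
$s$ points. If $n<600k$, then $k\geq k_0$ and $s\leq200k$, and Lemma \ref{dense} gives one.
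By Lemma \ref{system}, some minimally $k$-connected graph of order $n$ has $X_\kappa=M$.

Together with Lemma \ref{join} and Proposition \ref{upperv}, this shows that the maximum of
$X_\kappa$ is $\max\{M,J_\kappa\}$. If $J_\kappa<M$, then every optimal graph is
degree-partitioned by Proposition \ref{upperv}. If $J_\kappa\geq M$, then Lemma \ref{join}
gives an optimal graph that is not. Lemma \ref{threshold} completes the proof.
\hfill$\square$

\bigskip
The formula in Theorem \ref{main2} does not extend to every omitted pair.
For $k=3$ and $n=16$, we have $J_\kappa=0$ and $M=36$, attained only at $s=4$.
A graph with $X_\kappa=36$ would be an ideal system with four points of degree $9$ and
twelve blocks. In such a system any two points lie in six common blocks.
These blocks and the other two points form a separating set of size $8$,
so the system is not ideal.

\section{Proof of Theorem \ref{main3}}

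For edge-connectivity, intervals alone give an extremal system.

\medskip
\noindent{\bf Proof of Theorem \ref{main3}.}
Let $s=s^*$ and $\ell=n-s$. We first find a minimally $k$-edge-connected graph of order $n$
with $X_\lambda=M$. If $s=k$, take $K_{k,n-k}$. Let $s>k$. We claim that $\ell\geq3s/2$.
By Lemma \ref{where}(ii), $\ell\geq s+5$, which suffices for $s\leq10$.
If $s\geq11$, then $n\geq27$ and $4s<n+2+2\sqrt n\leq8n/5$, so the claim holds again.

Let $G$ be the balanced system $\mathcal I(\ell)$ on $\mathbb Z_s$, and put
$y=\lfloor(k-1)\ell/s\rfloor\geq3$. Since
$$
\frac{k\ell}s<\frac k{k-1}(y+1)\leq\frac32(y+1)\leq2y,
$$
every point has degree at most $2y$. Consider an edge cut separating two points $u$ and $w$,
and let $A$ be the set of points on the side of $u$.
Each block $Q$ is incident with at least $\min\{|Q\cap A|,|Q\setminus A|\}$ edges of the cut.
So the cut has at least $d(u)$ edges if $A=\{u\}$, and at least $d(w)$ edges if
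$\mathbb Z_s\setminus A=\{w\}$.

Otherwise both sides contain at least two points. As a cycle is $2$-connected, there are two
disjoint pairs of consecutive points, each with exactly one point in $A$.
Each pair lies in at least $y$ blocks. A block containing one of the pairs contributes at least
one edge to the cut, and a block containing both contributes at least two.
Hence the cut has at least $2y$ edges.
Thus $\lambda(u,w)=\min\{d(u),d(w)\}$. By Lemma \ref{system}, $G$ is minimally
$k$-edge-connected and $X_\lambda(G)=M$.

By Lemma \ref{join} and Proposition \ref{uppere}, the maximum of $X_\lambda$ is
$\max\{M,J_\lambda\}$, and all optimal graphs are degree-partitioned exactly when
$J_\lambda<M$. The theorem now follows from Lemma \ref{threshold}.
\hfill$\square$

\bigskip
Finally, we allow multiple edges, as in \cite{CMO}.

\begin{cor}\label{multi}
The edge version of Theorem $\ref{main1}$ holds for loopless multigraphs.
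For $k\geq3$ and $n\geq4k-3$, every optimal minimally $k$-edge-connected multigraph of order $n$
is degree-partitioned and has average edge-connectivity $k+M/\binom n2$.
\end{cor}

\begin{proof}
Lemma \ref{classes} and Case 1 of Proposition \ref{uppere} do not use simplicity.
If $a<k$ and $n\geq4k-3$, then $X_\lambda(G)\leq g(a)<g(k)\leq M$ by (\ref{id2}).
The value $M$ is attained by the graph constructed above.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BOP} L. W. Beineke, O. R. Oellermann and R. E. Pippert,
The average connectivity of a graph, Discrete Math. 252 (2002) 31--45.

\bibitem{CMO} R. M. Casablanca, L. Mol and O. R. Oellermann,
Average connectivity of minimally 2-connected graphs and average edge-connectivity of
minimally 2-edge-connected graphs, Discrete Appl. Math. 289 (2021) 233--247;
arXiv:1810.01972.

\bibitem{DO} P. Dankelmann and O. R. Oellermann,
Bounds on the average connectivity of a graph, Discrete Appl. Math. 129 (2003) 305--318.

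\bibitem{GLLZ} J. Guo, Q. Li, F. Lu and H. Zhang,
The minimum degree of minimal $k$-factor-critical claw-free graphs, arXiv:2311.15821.

\bibitem{Harary} F. Harary, The maximum connectivity of a graph,
Proc. Natl. Acad. Sci. USA 48 (1962) 1142--1146.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables,
J. Amer. Statist. Assoc. 58 (1963) 13--30.

\bibitem{KO} J. Kim and S. O, Average connectivity and average edge-connectivity in graphs,
Discrete Math. 313 (2013) 2232--2238.

\bibitem{KM} C. Kingsford and G. Mar\c{c}ais,
Vertices of degree $k$ in edge-minimal, $k$-edge-connected graphs, arXiv:0905.1064.

\bibitem{Mader} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen,
Arch. Math. 23 (1972) 219--224.

\bibitem{MOO} L. Mol, O. R. Oellermann and V. Oswal,
On the average (edge-)connectivity of minimally $k$-(edge-)connected graphs,
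Bull. Inst. Combin. Appl. 94 (2022); arXiv:2106.04083.

\end{thebibliography}
\end{document}
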